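\documentclass[a4paper,10pt]{article}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm,booktabs,a4wide}
\usepackage[colorlinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{observation}[theorem]{Observation}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newcommand{\Match}{\textsc{Matching}}
\newcommand{\Solve}{\textsc{Solve}}

\title{A Linear-Time Algorithm for Maximum-Cardinality\\ Matching on AT-Free Graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Maximum-cardinality matchings in general $n$-vertex and $m$-edge graphs can now be computed in almost-linear time, but $O(n+m)$ time is known only for special graph classes.
Mertzios, Nichterlein, and Niedermeier achieved it for cocomparability graphs.
We give a deterministic $O(n+m)$-time algorithm for all \emph{asteroidal triple-free (AT-free)} graphs, a class that strictly contains the cocomparability graphs and is not contained in the perfect graphs.
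The algorithm needs no model or vertex ordering as input.
It sweeps through a path decomposition and compresses the part of the graph that it has passed.
\end{abstract}

\section{Introduction}

In \Match{} one is given a graph with $n$ vertices and $m$ edges and asks for a largest set of pairwise disjoint edges.
The classical bound for this problem is $O(m\sqrt n)$~\cite{MV80}.
Very recently, OpenAI~\cite{OAI26} announced a randomized $(n+m)^{1+o(1)}$-time algorithm, and Li, Li, and Zhang~\cite{LLZ26} an $n^{2+o(1)}$-time algorithm.
Whether linear time is possible remains open, even for bipartite graphs.

Linear time has been reached on a number of graph classes; Table~\ref{tab} lists some of them.
Closest to our work is the theorem of Mertzios, Nichterlein, and Niedermeier~\cite{MNN18} that \Match{} is solvable in $O(n+m)$ time on cocomparability graphs.
They run a greedy algorithm along an umbrella-free vertex ordering produced by Lexicographic Depth First Search.
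On this class the problem is closely tied to two-processor scheduling~\cite{FKN69,CG72}.

\begin{table}[ht]
\centering
\caption{Running times for \Match{} on selected graph classes.}\label{tab}
\begin{tabular}{ll}
\toprule
graph class & running time\\
\midrule
general & $O(m\sqrt n)$ \cite{MV80}, \ $n^{2+o(1)}$ \cite{LLZ26}, \ $(n+m)^{1+o(1)}$ (rand.) \cite{OAI26}\\
independence number $\alpha$ & $O(\alpha m)$ \cite{HK19}\\
strongly chordal & $O(n+m)$ (given a strong elimination ordering) \cite{DK98}\\
rooted directed path & $O(n)$ (given a representation) \cite{BR26}\\
cocomparability & $O(n+m)$ \cite{MNN18}\\
\midrule
AT-free & $O(n+m)$ (Theorem~\ref{thm:main})\\
\bottomrule
\end{tabular}
\end{table}

Three pairwise non-adjacent vertices form an \emph{asteroidal triple} if any two of them are joined by a path that avoids the neighborhood of the third.
Graphs without such a triple are \emph{AT-free}~\cite{COS97}.
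Every cocomparability graph is AT-free~\cite{GMT84}.
So is the complement of every triangle-free graph, and thus AT-free graphs need not be perfect.
Since umbrella-free orderings exist only for cocomparability graphs, the method of~\cite{MNN18} does not apply to the larger class.
Recognizing AT-free graphs is at least as hard as detecting triangles~\cite{KS06,NTV26}.

\subparagraph*{Our contribution}
We solve \Match{} on AT-free graphs deterministically in $O(n+m)$ time.
To the best of our knowledge, nothing better than the bounds for general graphs was known for this class.
We first compute a path decomposition whose squared bag sizes sum to $O(n+m)$, and we show how to solve the problem on a few consecutive bags in quadratic time.
The main difficulty is that many augmenting paths may run through many bags.
We show that such paths are interchangeable, so that one family of them, stored as single edges, can stand in for all others.
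In contrast to~\cite{MNN18}, our algorithm is not simple, and its constants are large.

We build on Tucker's characterization of the consecutive-ones property~\cite{Tuc72} and on Glover's rule for convex bipartite graphs~\cite{Glo67}.
That AT-free graphs have natural path decompositions goes back to M\"ohring~\cite{Moe96}, and compressing bicliques to speed up matching goes back to~\cite{FM95,GK04}.
Shortening alternating paths along chords is also the main tool of~\cite{HK19}.
Lemma~\ref{lem:complete} is in the spirit of the closure operations of~\cite{BC76,Ryj97}.

\subparagraph*{Preliminaries}
We work on a RAM with words of logarithmic length.
We write $N(\cdot)$ and $N[\cdot]$ for open and closed neighborhoods.
A vertex is \emph{free} if it is not matched.
For a vertex set $Q$, a matching is \emph{$Q$-optimal} if it leaves as few vertices of $Q$ free as possible.
An \emph{improving path} is an alternating path that starts at a free vertex of $Q$ and either ends at another free vertex (an \emph{augmenting} path) or ends with a matching edge at a vertex outside $Q$.
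If $M$ is any matching and $M^*$ is $Q$-optimal, then switching $M$ along those components of $M\triangle M^*$ that are improving paths gives a $Q$-optimal matching.
It keeps every matched vertex of $Q$ matched, and we say that it \emph{extends} $M$.

Given a $Q$-optimal matching, Edmonds' search~\cite{Edm65} from the free vertices of $Q$ (the \emph{roots}) produces a \emph{forest}.
It consists of a set $D\subseteq Q$ of \emph{outer} vertices and the set $A=N(D)$ of \emph{inner} vertices.
The components of the subgraph induced by $D$ are the \emph{blossoms}.
Each blossom has a \emph{base}, which is a root or is matched to an inner vertex; its other vertices are matched among themselves.
Every inner vertex is matched to a base.
Every outer vertex is reached by an even-length alternating path from a root, and by one from its base inside its blossom.
In any graph in which $N(D)=A$ still holds, the matching edges of the forest together with a maximum matching of the rest of the graph form a maximum matching.
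One search, which finds an augmenting path or the forest, takes linear time~\cite{GT85}.

On a directed alternating path we call the vertices alternately \emph{even} and \emph{odd}, in such a way that matching edges lead from odd to even vertices.
The path is \emph{forward} if it starts at an even base or at an odd inner vertex.
Induction along the path gives the following.

\begin{observation}\label{obs:forward}
A forward path stays in the forest. Its inner vertices are odd, and it enters every blossom that it visits exactly once, at the base.
\end{observation}

\section{A linear-time algorithm for AT-free graphs}

In Section~\ref{sec:dec} we construct the path decomposition.
Section~\ref{sec:dense} contains the quadratic-time algorithm, and Section~\ref{sec:cliques} three lemmas for dealing with cliques.
In Section~\ref{sec:sweep} we describe the sweep and prove our main technical lemma.
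These parts are put together in Section~\ref{sec:main}.

\subsection{AT-free graphs and path decompositions}\label{sec:dec}

\begin{lemma}\label{lem:closed}
An AT-free graph stays AT-free if we delete a vertex, contract an edge, or turn the common neighborhood of each set $P$ in some family of vertex sets into a clique.
\end{lemma}
\begin{proof}
After a deletion or contraction, any preimages of an asteroidal triple form an asteroidal triple of the original graph.
Let $x,y,w$ be an asteroidal triple after the third operation, and let $zz'$ be a new edge, created by $P$, on the $x$--$y$ path that avoids $N[w]$.
As $w$ is not adjacent to $z$, it is neither a member nor a common neighbor of $P$.
So in the original graph some $p\in P$ lies outside $N[w]$, and we can replace $zz'$ by $zpz'$.
Hence the triple was asteroidal before.
\end{proof}

Tucker~\cite{Tuc72} proved that a ground set can be ordered so that all members of a given set family are intervals, unless there are three elements any two of which are linked by a chain of intersecting members that avoid the third.
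Such an ordering can be found in time linear in the total size of the ground set and the family~\cite{BL76}.

\begin{lemma}\label{lem:order}
Every independent set $I$ of an AT-free graph has an ordering in which $N[C]\cap I$ is an interval for every connected vertex set $C$.
\end{lemma}
\begin{proof}
A chain of sets $N[C]\cap I$ that links $x$ to $y$ and avoids $w$ yields an $x$--$y$ path that avoids $N[w]$.
So Tucker's obstruction would be an asteroidal triple.
\end{proof}

From now on $G$ is the AT-free input graph.
Choose a maximal independent set $I$ greedily in order of increasing degree, and let $J(v)=N[v]\cap I$.
Then $J(v)$ contains a vertex of degree at most $\deg v$.
Two intervals \emph{touch} if their union is an interval.

\begin{lemma}\label{lem:compute}
In $O(n+m)$ time we can order $I$ so that all sets $J(v)$ are intervals and the intervals of adjacent vertices touch.
\end{lemma}
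\begin{proof}
First find an ordering in which all $J(v)$ are intervals, so that we can test their disjointness in constant time.
For each $v$, consider the neighbors $u$ with $J(u)\cap J(v)=\emptyset$ and $|J(u)|\le|J(v)|$.
In the ordering of Lemma~\ref{lem:order}, each such $J(u)$ lies immediately to the left or right of $J(v)$.
So these sets form at most two chains under inclusion, and sets from different chains are disjoint.
For the smallest set $J(u)$ of each chain, add $J(u)\cup J(v)$ to the family.
This increases the total size by a constant factor, and by Lemma~\ref{lem:order} we can order $I$ for the enlarged family.
Now, for every edge $uv$, the set $J(u)\cup J(v)$ is a union of two intersecting intervals.
\end{proof}

Let $p_1,\dots,p_{|I|}$ be this ordering. We identify $p_i$ with $i$.

\begin{observation}\label{obs:spider}
No vertex $z$ has three non-neighbors whose intervals lie in $J(z)$ and pairwise do not touch.
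\end{observation}
\begin{proof}
Given such vertices $v_1,v_2,v_3$, choose $x_k\in J(v_k)$.
The path $v_1x_1zx_2v_2$ avoids $N[v_3]$.
By symmetry, $v_1,v_2,v_3$ is an asteroidal triple.
\end{proof}

We now choose indices $0=c_0<c_1<\dots<c_T=|I|+1$.
Let $S_t=N[p_{c_t}]$, with $S_0=S_T=\emptyset$, and let $W_t$ be the set of vertices whose intervals lie strictly between $c_{t-1}$ and $c_t$.
We take for $c_t$ the first index in $(c_{t-1},|I|]$ with
\begin{equation}\label{eq:big}
|W_t|>|S_{t-1}|+|S_t|,
\end{equation}
and we set $T=t$ if there is none.
The \emph{bag} $V_t=S_{t-1}\cup W_t\cup S_t$ consists of the vertices whose intervals meet $[c_{t-1},c_t]$; bags with $t\notin[1,T]$ are empty.
Every edge lies in a bag, $V_t\cap V_{t+1}=S_t$, and the bags that contain a vertex $v$ have consecutive indices $\ell(v),\dots,r(v)$.
We call $r(v)$ the \emph{position} of $v$.

\begin{lemma}\label{lem:squares}
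$\sum_t|V_t|^2=O(n+m)$.
\end{lemma}
\begin{proof}
Each set $N[p_i]$ has at most $2(k+1)$ vertices of degree at most $k$.
Indeed, the interval of such a vertex contains the nearest element of degree at most $k$ on the left or on the right of $p_i$ (possibly $p_i$ itself).

Call two vertices, possibly equal, \emph{overlapping} if their intervals intersect.
Fix $z$, and let $v\notin N[z]$ overlap $z$.
Then $J(v)$ contains an end of $J(z)$ or lies in $J(z)$.
By Observation~\ref{obs:spider}, no five intervals of the second kind are pairwise disjoint, so four elements pierce all of them.
Hence $z$ overlaps $O(1+\deg z)$ vertices of degree at most $\deg z$, and there are $O(n+m)$ overlapping pairs.

Let $S'_t=N[p_{c_t-1}]$.
The choice of $c_t$ gives $|W_t|\le|S_{t-1}|+2|S'_t|$, and so $|V_t|=O(|S_{t-1}|+|S'_t|)$.
Thus $|V_t|^2$ is at most a constant times the number of overlapping pairs in $V_t$.
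For a fixed pair $u,v$, there are at most four indices $t$ with $\{u,v\}\subseteq V_t$ and $\{u,v\}\not\subseteq S_{t-1}\cap S_t$.
The number of pairs inside $S_{t-1}\cap S_t$ is at most $|S_{t-1}\cap S_t|\cdot|W_t|$ by~\eqref{eq:big}.
This product counts overlapping pairs, and different ones for different $t$.
\end{proof}

Hence we can build the bags, with an adjacency matrix for each, in linear time.
Let $K_t=V_t\cap V_{t+6}$, and let $G^+$ arise from $G$ by turning every $K_t$ into a clique.
A non-empty $K_t$ is the common neighborhood of $p_{c_t}$ and $p_{c_{t+5}}$, so $G^+$ is AT-free by Lemma~\ref{lem:closed}.
The new edges avoid $I$ and join overlapping vertices.
So they lie in bags, and Observation~\ref{obs:spider} holds in $G^+$ as well.
In both graphs it implies:
\begin{equation}\label{eq:complete}
\text{$z$ is adjacent to all of $W_t$ for all but at most two indices $t$ with $\ell(z)<t<r(z)$.}
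\end{equation}

\begin{lemma}\label{lem:plus}
A matching of $G^+$ can be turned into an equally large matching of $G$ in $O(n+m)$ time.
\end{lemma}
\begin{proof}
Let $zz'$ be a matching edge that is not in $G$.
By~\eqref{eq:complete}, there is an index $t$ with $z,z'\in S_{t-1}\cap S_t$ such that both vertices are adjacent in $G$ to all of $W_t$.
By~\eqref{eq:big}, $W_t$ contains a free vertex $u$ or a matching edge $uu'$.
Replace $zz'$ by $zu$, or replace $zz',uu'$ by $zu,z'u'$.
This takes $O(|V_t|)$ time, and each $t$ is used at most $|V_t|$ times.
\end{proof}

\begin{definition}
Let $40<i\le T-40$.
A vertex set \emph{separates at $i$} if it meets every path of $G^+$ from $V_{i-40}$ to $V_{i+40}$.
The index $i$ is a \emph{break} if $K_{i-39}$ or $K_{i+33}$ separates at $i$.
All indices $i>T-40$ are breaks, too.
\end{definition}

A minimal such path uses only the bags $V_{i-40},\dots,V_{i+40}$, so all breaks can be found in linear time.

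\begin{lemma}\label{lem:dom}
If $i>40$ is not a break, then the closed neighborhood in $G^+$ of every $v\in V_i$ separates at $i$.
\end{lemma}
\begin{proof}
Suppose that a path $P$ from $V_{i-40}$ to $V_{i+40}$ avoids $N[v]$.

\textbf{Case 1: $v\in V_j\cap V_{j+34}$ for $j=i$ or $j=i-34$.}
For each $t\in\{j+6,j+17,j+28\}$ take a vertex of $P$ in $V_t$.
It lies in neither $K_{t-6}$ nor $K_t$, as both cliques contain $v$.
So it occurs only in $V_{t-5},\dots,V_{t+5}$.
These three vertices contradict Observation~\ref{obs:spider} with $z=v$.

\textbf{Case 2: $i-33\le\ell(v)\le r(v)\le i+33$.}
Let $x=p_{c_{i-40}}$ and $y=p_{c_{i+39}}$.
As $P$ meets $N[x]$ and $N[y]$, there is an $x$--$y$ path that avoids $N[v]$.
Next take a path from $V_{i-40}$ to $V_{i+40}$ that avoids $K_{i+33}$, and stop it at its first vertex in $S_{i+33}$.
All its vertices $u$ have $\ell(u)\le i+33$, so it avoids $V_{i+39}\supseteq N[y]$.
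Its intervals cover $[c_{i-40},c_{i+33}]$, which contains $x$ and $J(v)$.
This gives an $x$--$v$ path that avoids $N[y]$.
Symmetrically, a path that avoids $K_{i-39}$ gives a $y$--$v$ path that avoids $N[x]$.
So $x,v,y$ is an asteroidal triple, a contradiction.
\end{proof}

\subsection{A quadratic-time algorithm}\label{sec:dense}

\begin{definition}
An $n$-vertex graph $H$ is \emph{tame} if it is given as the union of $O(n)$ \emph{extra} edges and a graph $H_1$ with the following property.
The vertices carry $O(1)$ colors, and every monochromatic independent set $C$ of $H_1$ has an ordering in which all sets $N_{H_1}(v)\cap C$ are intervals.
\end{definition}

AT-free graphs are tame by Lemma~\ref{lem:order}.
The idea behind the next lemma is that the edges at such a set $C$ have a description of size $O(n)$.
While many augmentations remain, an expensive search reveals large independent sets, and these make the later searches cheaper.

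\begin{lemma}\label{lem:dense}
For a tame $n$-vertex graph $H$ and any $Q$, a $Q$-optimal matching can be found in $O(n^2)$ time.
\end{lemma}
\begin{proof}
Add a clique of $n$ or of $n+1$ new vertices and join it to all vertices outside $Q$.
After refining the colors, the graph is still tame.
For one of the two sizes, every maximum matching restricts to a $Q$-optimal matching of $H$.
So it suffices to find maximum matchings.

To \emph{register} an independent set, we split it by color into \emph{classes} and compute their orderings.
This costs $O(n)$ per vertex, and no vertex will be registered twice.

\textbf{Phase 1: a matching within $n/\log n$ of the optimum.}
Let $H^*\supseteq H$ arise by turning the unregistered vertices into a clique.
Compute a maximum matching of $H^*$ and discard its edges between unregistered vertices.
Go through the vertices freed in this way, keeping a list.
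If the current vertex has an $H$-neighbor in the list, then match the two and remove the neighbor from the list; otherwise append the vertex.
If the list reaches size $n/\log n$, then register it and start again.
After $O(\log n)$ repetitions, each with $O(n^2/\log n)$ time for the list, we have the desired matching.

It remains to solve $H^*$ quickly.
Decompose all sets $N_{H_1}(v)\cap C$, for the classes $C$, into dyadic intervals, and halve the clique recursively.
Together with the extra edges, this covers $H^*$ by bicliques with $O(n\log^2n)$ vertices in total.
A Bene\v s network (see~\cite{Lei92}) is an acyclic digraph of size $O(k\log k)$ that routes every bijection from its $k$ inputs to its $k$ outputs along vertex-disjoint paths.
Replace each biclique by such a network, attaching one side to distinct inputs and the other to distinct outputs.
Split each network node into an edge whose two ends take its incoming and its outgoing arcs, and forget the directions.
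The matchings that cover all network vertices now correspond to the matchings of $H^*$, with a fixed difference in size.
So we compute a maximum matching by~\cite{MV80} in $O(n^{1.6})$ time and let it extend the matching of split edges.

\textbf{Phase 2: the remaining augmentations.}
A \emph{representation} of a vertex set $C$ is an acyclic digraph with a source for each $v\in C$ and a sink for each vertex $u$, in which $v$ reaches $u$ if and only if $uv\in E(H_1)$.
We use two kinds.
\begin{itemize}
\item For a class $C$, take as nodes the intervals of $C$ whose length is a power of two, with arcs into each from its two halves.
The singletons are the sources.
Every non-empty set $N_{H_1}(u)\cap C$ is a union of two nodes, and these get arcs to the sink $u$.
The size is $O(n+|C|\log n)$.
\item Unregistered vertices use one common representation.
Halve $V(H)$ recursively into parts.
The nodes are the distinct pairs $(B,N_{H_1}(v)\cap B)$ with $B$ a part and $N_{H_1}(v)\cap B\neq\emptyset$, and each has arcs to its restrictions to the halves of $B$.
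The source $v$ points to $(V(H),N_{H_1}(v))$, and the sinks are the pairs with $|B|=1$.
Bucket sorting from the bottom up builds this in $O(n^2)$ time.
One source reaches $O(n)$ nodes.
A monochromatic independent set has at most $2|B|+1$ different neighborhoods in $B$, so any independent set reaches only $O(n\log n)$ nodes in total.
\end{itemize}

We run Edmonds' search from all free vertices and supply it with edges one at a time.
It spends $O(1)$ time per edge, plus $O(n\log n)$ for merging blossoms.
An extra edge is supplied whenever one of its ends becomes outer.
To \emph{scan} an outer vertex $v$, we traverse the unvisited part of its representation that $v$ reaches, and we set $a(x)=v$ for each newly visited node $x$.
As soon as a visited node $x$ reaches the sink of an outer vertex, we store one such vertex as $b(x)$; these values are passed backwards along visited arcs.
We supply the edge $a(u)u$ for each visited sink $u$.
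Once they are defined, we also supply $a(x)b(x)$ for each visited node $x$, and $a(x)b(x')$ for each visited arc $xx'$.
All these are edges of $H$, and the work is proportional to the number of visited nodes and arcs.
When they have been processed, the following holds:
\begin{equation}\label{eq:scan}
\text{every neighbor of a scanned vertex $v$ is inner or lies in the blossom of $v$.}
\end{equation}
Indeed, such a neighbor $u$ belongs to the forest.
If it is outer, then the edges supplied along a source--sink path (or the extra edge $vu$) form a walk of outer vertices from $v$ to $u$.

Registered outer vertices are scanned first.
When none is left, we scan an unscanned outer vertex of minimum \emph{rank}.
The rank is the number of unregistered vertices of its blossom that have been scanned in this search.
By~\eqref{eq:scan}, vertices scanned with equal rank are non-adjacent.
If the search does not use a positive rank, then the common representation costs $O(n\log n)$.
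Otherwise, let $\rho\ge1$ be the largest rank used, and let $k$ be the number of unregistered vertices scanned.
We pay $O(kn)$ for them and afterwards register them, grouped by rank, in $O(\rho)$ classes.

Suppose that $\delta$ augmentations remained before this search.
By~\eqref{eq:scan}, every completely scanned blossom is an odd component of $H$ minus the inner vertices.
The number of blossoms exceeds the number of inner vertices by the number of free vertices.
Hence at least $2\delta$ blossoms are not completely scanned.
When rank $\rho$ was used, each of these had rank at least $\rho$, so $k\ge2\delta\rho$.
Thus paying $O(n)$ for each new class in each of the $\delta$ later searches costs $O(kn)$.
All these charges sum to $O(n^2)$.
The remaining work, including the classes of Phase~1, is $O(n\log n)$ in each of $O(n/\log n)$ searches.
\end{proof}

\subsection{Matchings and cliques}\label{sec:cliques}

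By Lemmas~\ref{lem:closed} and~\ref{lem:order}, pairwise non-adjacent blossoms in an AT-free graph can be ordered, in linear time, so that every other vertex is adjacent to an interval of them.
A maximum matching between such an ordered set and a family of intervals is found by \emph{Glover's rule}~\cite{Glo67}: go through the elements in order, and give each one the unused interval containing it that ends first, if there is one.

\begin{lemma}\label{lem:insert}
Let $H$ be AT-free and let $Z$ be a union of two cliques.
From a maximum matching of $H-Z$ we can compute a maximum matching of $H$ in linear time.
\end{lemma}
\begin{proof}
Compute the forest of $H-Z$.
By Glover's rule, find a maximum matching between its blossoms and $A\cup Z$, and let it extend the matching of $A$ to the bases.
If $d$ blossoms stay unmatched, then every matching of $H$ has at least $d$ free vertices.
Rematch the blossoms internally, keep the matching outside the forest, and pair the unused vertices of $Z$ within their cliques.
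At most $d+2$ vertices are now free, so at most one augmentation remains.
\end{proof}

\begin{lemma}\label{lem:complete}
Let $Z$ be a union of two cliques in a graph $H$.
Let $M_0$ be a matching of $H-Z$, and let $q\notin Z$ be a free vertex at which no augmenting path of $H-Z$ starts.
Let $H'$ arise by turning $N[q]$ into a clique.
Then any matching of $H'$ can be turned into an equally large matching of $H$ in $O(1+|M_0|+\deg q)$ time.
\end{lemma}
\begin{proof}
Suppose that the matching has $k\ge1$ new edges and $\varepsilon\in\{0,1\}$ edges at $q$.
Remove these edges and call the result $M$.
This frees $2k+\varepsilon$ neighbors of $q$.
From each of them, trace the component of $M\triangle M_0$ that starts there; it is a path, possibly trivial, that avoids $q$.
If it ends with an edge of $M_0$, then it augments $M$.
Otherwise it ends at an $M_0$-free vertex.
This vertex lies in $Z$, since otherwise prepending $q$ would give an augmenting path for $M_0$ in $H-Z$.

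So among any three of the freed vertices, either one has an augmenting path, or the paths of two end in the same clique.
In the second case, a clique edge joins the two paths into an augmenting path.
Each augmentation uses at most two of the freed vertices and leaves the paths of the others intact.
Hence we can augment $k+\varepsilon-1$ times and then match $q$ to a neighbor that is still free.
\end{proof}

\begin{lemma}\label{lem:shrink}
Let $Y$ be a connected set in an AT-free graph $H$ such that $X=N(Y)$ is a clique.
Let $L$ be disjoint from $N[Y]$, with $N(L)\subseteq X$.
Given a maximum matching of $H[L]$, we can reduce $L$ by deletions and contractions to at most $2|X|$ vertices, so that every maximum matching of the new graph can be turned into one of $H$.
Both steps take time linear in the size of $H[L\cup X]$.
\end{lemma}
\begin{proof}
Compute the forest of $H[L]$, and order its blossoms together with $Y$ so that all vertices of $A\cup X$ see intervals.
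The intervals of $X$ contain $Y$, and those of $A$ do not.
On each side of $Y$, apply Glover's rule towards $Y$, using only the vertices of $A$.
Let $P$ be the set of blossoms that stay unmatched.

For every $X_0\subseteq X$, the chosen edges lie in a maximum matching between the blossoms and $A\cup X_0$.
To see this, take a maximum matching that contains the edges chosen so far, and let $Ca$ be the next one.
If $C$ or $a$ is unmatched, then we can exchange one edge for $Ca$.
If the matching contains $Cb$ and $C'a$ instead, then $C'$ comes after $C$, and the interval of $b$ does not end before that of $a$.
So we can switch to $Ca$ and $C'b$.
Taking $X_0=\emptyset$ shows that the chosen edges cover $A$.

Let $H''$ arise by contracting each blossom of $P$ and deleting the rest of $L$.
Using the chosen edges, any matching of $H''$ gives a matching of $H$ with equally many free vertices.
Conversely, take a maximum matching of $H$.
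Let $X_0$ be the set of vertices of $X$ that are matched into $L$, and let $k$ be the size of a maximum matching between $X_0$ and $P$.
By the previous paragraph, at least $|P|-k$ vertices of $L$ are free.
In $H''$, keep the matching edges that avoid $L$, match $k$ vertices of $X_0$ to $P$, and pair the others in the clique $X$.
The number of free vertices grows by at most one.
Since the orders of $H$ and $H''$ have the same parity, it does not grow.

Finally, keep only the $|X|$ members of $P$ nearest to $Y$ on each side.
A vertex of $X$ that is matched to another member can be moved to a free one among these.
\end{proof}

\subsection{Sweeping through the bags}\label{sec:sweep}

Our algorithm works in rounds. Each round starts with a graph of the following form.

\begin{definition}
A graph $H$ is \emph{at stage $s$} if it is AT-free and consists of the subgraph of $G^+$ induced by the vertices of position greater than $s$, together with at most $3\sum_{t=s-80}^s|V_t|$ \emph{old} vertices whose other neighbors all lie in $V_s$.
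Old vertices get position $s$.
\end{definition}

Thus, for every edge $uv$ of $H$,
\begin{equation}\label{eq:span}
r(u)\le t<r(v)\quad\text{implies}\quad v\in V_t.
\end{equation}
For this subsection fix such a graph $H$ and an induced subgraph $H_0$.
Let $b$ be the first break with $b\ge s+45$.
We measure time by $w(t)=\sum_{k=s-80}^{t}(1+|V_k|^2)$.

For $j\ge0$ let $t_j=s+50+400j$.
Let $Q_j$ and $U_j$ be the sets of vertices of $H_0$ with position at most $t_j$ and at most $t_j+5$, respectively.
For $j\ge1$, \emph{gate $j$} is the range of positions $[t_j-40,\,t_j+159]$, and \emph{layer $j$} is the range $[t_j-40,\,t_j+359]$.
All earlier positions form layer $0$.
An edge \emph{jumps} a gate if the gate lies strictly between the positions of its ends.
Let $\Gamma$ be $H_0$ without the jumping edges.
Every edge of $\Gamma$ lies within a layer or joins consecutive layers.
A \emph{$j$-witness} is a matching of $\Gamma[U_j]$ that covers $Q_j$.
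As long as witnesses exist, the jumping edges are not needed:

\begin{lemma}\label{lem:trunc}
Let $U\subseteq V(H_0)$, and let $Q$ consist of all vertices of $U$ up to some position.
Suppose that, for every gate $j$ jumped by an edge of $H_0[U]$, we have $U_j\subseteq U$ and $t_j+5<b$, and a $j$-witness exists.
Then every $Q$-optimal matching of $\Gamma[U]$ is $Q$-optimal in $H_0[U]$.
\end{lemma}
\begin{proof}
Give a jumping edge $uz$ with $r(u)<r(z)$ the weight $T-r(u)>0$, and give all other edges weight $0$.
Let $M$ be a $Q$-optimal matching of $H_0[U]$ of minimum weight.
Suppose that it contains an edge $uz$ that jumps gate $j$, and let $M_j$ be a $j$-witness.
As $z$ is free in $M_j$, its component in $M\triangle M_j$ is a path from $z$ to some vertex $e$.
Switch $M$ along this path.
This removes $uz$ and adds only edges of $\Gamma$.

If the path ends with an edge of $M_j$, then $e$ becomes matched and $z$ becomes free.
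Since $r(e)<r(z)$, the matching stays $Q$-optimal.
Otherwise $e$ is free in $M_j$ and has a neighbor in $U_j$.
Then $e\in V_i$ for some $i\in[t_j+1,t_j+5]$.
The single vertex $z$ is a path from $V_{i-40}$ to $V_{i+40}$, so $z$ and $e$ are adjacent by Lemma~\ref{lem:dom}.
We add the edge $ze$, which is lighter than $uz$.
In both cases the weight drops, a contradiction.
\end{proof}

A connected set \emph{crosses $j$} if it meets a layer $\le j-2$ and a layer $\ge j+2$.
A vertex $y$ in layer $j$ or $j+1$ is \emph{$j$-central} if $N_\Gamma[y]$ meets every path of $\Gamma$ that crosses $j$.

\begin{lemma}\label{lem:central}
Let $j\ge3$, and let gate $j$ end before $b$.
On every path of $\Gamma$ that crosses $j$ we can find, in time linear in its length, two consecutive $j$-central vertices.
\end{lemma}
\begin{proof}
Direct a minimal crossing subpath from left to right.
Let $y'$ be its first vertex beyond gate $j$.
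Its predecessor $y$ lies in gate $j$, and $y'$ does not lie beyond gate $j+1$.
Let $R$ be any minimal crossing path, directed in the same way, and let $x$ be its first vertex in gate $j+1$.

Consider the subpath of $R$ that ends at $x$ and starts at the last earlier vertex in gate $j-1$.
By Lemma~\ref{lem:dom} with $i=r(y)$, it contains $y$ or a neighbor of $y$ in $G^+$.
It stays between the start of gate $j-1$ and the end of gate $j+1$, so the edge to this neighbor jumps no gate.

Now consider the subpath that ends at $x$ and starts just after the last earlier vertex to the left of gate $j$.
By~\eqref{eq:span} it meets $V_{t_j-41}$, and $y'\in V_i$ for $i=t_j+159$.
By Lemma~\ref{lem:dom} it contains $y'$ or a neighbor of $y'$.
It stays between the start of gate $j$ and the end of gate $j+1$, so again no gate is jumped.
\end{proof}

In particular, a directed alternating path that crosses $j$ has an even $j$-central vertex.

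Let $\Phi$ be the vertex set of some edges of a matching $M$.
Take disjoint alternating paths with their ends outside $\Phi$ and their non-empty interiors inside $\Phi$.
To \emph{compress} $\Phi$ means to delete it and to join the ends of each path by a \emph{virtual edge}.
Every matching of the compressed graph expands to a matching that covers the same vertices and all of $\Phi$: use $M$ on $\Phi$, and switch along the paths whose virtual edges are used.

During the sweep, the \emph{current graph} is an induced subgraph of $\Gamma$ within the layers $\ge f$, together with disjoint virtual edges within the layers $f$ and $f+1$.
Initially $f=0$.
Any $O(1)$ consecutive layers of it are tame by Lemma~\ref{lem:order}: the colors are the positions, and the extra edges are the virtual ones.

The procedure below receives an induced subgraph $F$ of the current graph within the layers $\le h$, a set $Q$, and a matching $M$ of $F$.
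All vertices of $F$ in the layers $\le h-10$ must be matched and lie in $Q$.
Layer $h$ will never start after position $b+39$, so Lemma~\ref{lem:central} applies for $3\le j\le h-20$.

\medskip
\noindent\textbf{Procedure} $\Solve(F,Q,M,h)$.
\begin{enumerate}
\item If $h<f+120$, then return a $Q$-optimal matching that extends $M$, using Lemma~\ref{lem:dense}.
\item Let $\Phi$ be the vertex set of the edges of $M$ that meet the layers $\le h-110$.
Let $M'$ agree with $M$ on $\Phi$ and be a $Q$-optimal extension of $M$ on $F-\Phi$ (Lemma~\ref{lem:dense}).
Compute the forest of $M'$ in $F-\Phi$.
\item If no outer vertex lies in the layers $\le h-108$, or if some blossom crosses some $j\in[h-100,h-20]$, then return $M'$.
\item Take a forward path from a root to the layers $\le h-108$, an even $(h-40)$-central vertex on it, and the blossom $B$ of this vertex.
Let $L$ be the union of the components of $F-N[B]$ that meet the layers $\le h-42$.
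Let $M_L$ be the set of edges of $M'$ inside $L$.
\item Call $\Solve(F[L],L,M_L,h-39)$, and obtain from its result a largest family of disjoint augmenting paths for $M_L$ in $F[L]$.
\item Compress $\Phi$ in $F$, with one virtual edge for each passage of these paths through $\Phi$.
Return the compressed graph with a $Q$-optimal matching that extends $M'$ (Lemma~\ref{lem:dense}).
\end{enumerate}

In Step~4, $B$ meets at most four layers, so $N[B]$ lies in the layers $h-44,\dots,h-35$.
Hence $\Phi\subseteq L$, and all vertices of $N(L)\subseteq N(B)$ are inner.
By centrality, $L$ lies in the layers $\le h-39$.
The vertices of $L$ that are free in $M_L$ are matched by $M'$ into $N(B)$, so they are bases in the layers $\ge h-45$.
In particular, the call in Step~5 is legal.
All earlier virtual edges lie inside $\Phi$, and the new ones lie in the layers $h-109$ and $h-108$.

The following lemma is the core of our analysis.
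It says that the compression loses nothing, not even for vertices that the sweep has not yet seen.
We first show that an optimal solution needs no more paths through $L$ than Step~5 finds, and then we reroute its paths onto the stored ones.

\begin{lemma}\label{lem:solve}
The matching returned by $\Solve$ expands to a $Q$-optimal matching of $F$.
Moreover, suppose that Step~6 is reached.
Let $F^+\supseteq F$ be an induced subgraph of the current graph whose additional vertices lie in the layers $\ge h$.
Suppose that the additional vertices with an outer neighbor form a clique $Z$, and let $Q^+\supseteq Q$.
Then the same compression, applied to $F^+$, does not change the minimum number of free vertices in $Q^+$.
\end{lemma}
\begin{proof}
We use induction on $h$.
If Step~6 is reached, then the first claim is the case $F^+=F$, $Q^+=Q$ of the second.
Improving paths are taken with respect to $M'$ and $Q^+$.
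Their ends lie in the layers $>h-10$.
The vertices of $Z$ are free, so they can only be ends.
Observation~\ref{obs:forward} stays true in $F^+-\Phi$, except that a forward path may end with a vertex of $Z$.
We use two consequences.
\begin{itemize}
\item[(A)] Follow an improving path from either end $e\notin Z$ as long as it avoids $\Phi$.
This piece consists of a part outside the forest followed by a forward path, where either part may be empty.
Indeed, if $e$ is in the forest, then it is a root or an odd inner vertex.
Otherwise the path can enter the forest only at an inner vertex, by a non-matching edge.
\item[(B)] Let $R$ be a forward path, and let $y\notin\Phi\cup Z$ lie outside the forest or in a blossom whose base is not on $R$.
Then every neighbor of $y$ on $R-Z$ is inner, and hence odd on $R$.
\end{itemize}

\textbf{Step 3 is correct.}
An improving path in $F$ has to meet $\Phi$.
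Coming from its root, it enters $\Phi$ from an outer vertex in the layers $\le h-108$.
This settles the first case of Step~3.
Now let a blossom $C$ cross $j$.
The two pieces from the ends of the path to $\Phi$ are disjoint, and each has an even $j$-central vertex.
This vertex lies in $N[C]$, so by (A) it is outer and belongs to $C$.
Thus both pieces contain the base of $C$, which is impossible.

For the rest of the proof assume that Step~6 is reached.
Take a family of disjoint improving paths that turns $M'$ into a $Q^+$-optimal matching of $F^+$.
We will construct disjoint alternating paths in the compressed graph that have the same set of ends and begin at each end with the same type of edge.
Switching along them leaves the same vertices free, which proves the lemma.

\textbf{Normalizing the family.}
Replace each path with both ends in $Z$ by a single edge.
Let $P$ be a path that meets $L$, directed away from an end outside $Z$.
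By (A) it first enters $L$ by a matching edge.
Suppose that it last leaves $L$ by a non-matching edge.
Then the rest $R$ of $P$ is forward.
Both $R$ and the piece of $P$ before $L$ cross $h-20$.
By (A) and (B), an even $(h-20)$-central vertex of that piece has an odd neighbor on $R$.
We shortcut $P$ along this edge, after which it avoids $L$.
So we may assume that each of the, say, $k$ paths that meet $L$ first enters and last leaves $L$ by a matching edge.

If such a path leaves $L$ by a non-matching edge, then it continues as a forward path, and so it re-enters $L$ by a matching edge.
Hence more than half of its edges between $L$ and $N(L)$ are matching edges, and some visit to $L$ begins and ends with one.
This visit is an augmenting path for $M_L$.
By induction, Step~5 therefore finds at least $k$ paths.
Also, each of our $k$ paths meets $\Phi$.
Otherwise it would be forward from its first entry into $L$ on, and it could not leave $L$ by a matching edge.

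\textbf{Choosing the replacement paths.}
In the compressed version of $F[L]$, choose $k$ disjoint augmenting paths for $M_L$ of minimum total length.
Each joins two bases, so by Observation~\ref{obs:forward} it uses a virtual edge.
Its two \emph{legs} are the forward paths from its ends up to the nearest virtual edge, and the part between the legs is its \emph{middle}.
Every leg crosses all $j\in[h-100,h-60]$.

We claim that the middles lie in the layers $\le h-81$.
Otherwise some middle has a subpath $R$ without virtual edges that meets all the layers $h-100,\dots,h-80$.
By Observation~\ref{obs:forward}, all even inner vertices of $R$ precede all odd ones.
So $R$ splits into three parts: the reverse of a forward path, a part without inner vertices, and a forward path.
One of the three crosses some $j\in[h-98,h-82]$.
The second part lies in one blossom or outside the forest.
No blossom crosses $j$, by Step~3.
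No path outside the forest crosses $j$, because a leg contains an outer $j$-central vertex.
So, after reversing the whole path if necessary, the third part crosses $j$.
By (B), an even $j$-central vertex of the first leg has an odd neighbor on it.
This edge shortens the path, a contradiction.

\textbf{Rerouting.}
Follow each of the $k$ paths of the family that meet $L$ from both of its ends.
Let $P_1,\dots,P_{2k}$ be the pieces that start at the first vertex in $L$ and stop at an even $(h-60)$-central vertex $y_i$ of the first crossing of $h-60$.
They are disjoint forward paths in the layers $\ge h-62$, so they avoid the middles.

Form a digraph whose nodes are the blossoms visited by the $P_i$ or by the legs.
Join consecutive blossoms of each of these paths by an arc.
If a leg does not visit the blossom of $y_i$, then by (B) it contains an inner neighbor of $y_i$.
In this case add an arc from the blossom of $y_i$ to the blossom that follows this neighbor on the leg.
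Any set of fewer than $2k$ nodes misses some $P_i$ and some leg.
So it does not separate the first blossoms of the $P_i$ from the last blossoms of the legs.
By Menger's theorem, these two sets are linked by $2k$ node-disjoint directed paths.

Each arc $CC'$ is realized by a forward path from the base of $C$, through $C$, to the mate of the base of $C'$ and then to this base.
It uses only vertices of the $P_i$ and of the legs.
We thus obtain $2k$ disjoint forward paths from the first vertices of the $P_i$ to the last vertices of the legs.
Prepend the original pieces before $L$, and join the results in pairs by the $k$ middles.
These paths are disjoint from each other and, as the legs and middles lie in $L$, from the paths of the family that avoid $L$.
Together they form the required family.
\end{proof}

The \emph{sweep} starts with a $0$-witness.
For $j=1,2,\dots$ with $t_j<b$, it calls $\Solve$ on the part of the current graph within $U_j$, with $Q=Q_j$, $h=j$, and the previous matching.
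If this call reaches Step~6, then we apply its compression to the current graph and set $f=j-109$.
The sweep \emph{fails at $j$}, and stops, if a vertex of $Q_j$ stays free.

\begin{lemma}\label{lem:sweep}
Suppose that a $0$-witness is given.
\begin{enumerate}
\item[(a)] If the sweep fails at $j$, then in $O(w(t_j+5))$ time it yields a $Q_j$-optimal matching of $H_0[U_j]$ that covers $Q_{j-1}$.
If it does not fail, then it takes $O(w(b+5))$ time.
\item[(b)] Let $t_0+45\le i\le b$, and suppose that the sweep fails at no $j$ with $t_j<i$.
Let $U\subseteq V(H_0)$ contain all vertices of $H_0$ of position at most $i-40$ and none of position greater than $i+39$.
Then a maximum matching of $H_0[U]$ can be found in $O(w(i+39))$ time.
\end{enumerate}
\end{lemma}
\begin{proof}
The $\Gamma$-neighbors of $Q_j$ outside $U_j$ lie in $K_{t_j}$ by~\eqref{eq:span}, and none of them lies beyond gate $j+1$.
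So they form a clique in $\Gamma$.
By Lemma~\ref{lem:solve}, no compression changes the optimum of a later call.
Thus call $j$ gives a $Q_j$-optimal matching of $\Gamma[U_j]$, which is a $j$-witness unless the sweep fails.
Now Lemma~\ref{lem:trunc} gives the optimality in (a).

For (b), run the sweep afresh on $\Gamma[U]$ for all $j$ with $t_j+5\le i-40$.
Then call $\Solve$ on the whole current graph, with all vertices in $Q$ and with $h$ the layer of position $i+39$.
By the same argument, this gives a maximum matching of $\Gamma[U]$.
Every gate $j$ that is jumped within $U$ has $t_j<i-120$, so Lemma~\ref{lem:trunc} applies.

We turn to the running time.
Apart from its recursive call, a call with parameter $h$ works only on the layers $h-160,\dots,h$.
The earlier layers and their matching are passed on unchanged, and the paths of Step~5 are traced in the compressed form in which the recursive call returns them.
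So the call takes time quadratic in the size of $O(1)$ consecutive bags, counting the old vertices where they occur.
If a call of the sweep raises $f$ to $f'$, then the recursive calls below it have distinct parameters in $[f+81,f'+70]$.
These ranges are disjoint for different calls, so every parameter occurs $O(1)$ times.
The virtual edges are expanded only once, at the end.
\end{proof}

\subsection{The algorithm for AT-free graphs}\label{sec:main}

A round sweeps until it reaches a break or fails.
In the first case a clique separates the graph, and in the second case Lemma~\ref{lem:complete} allows us to create such a clique.
We then shrink everything on its left by Lemma~\ref{lem:shrink}.

\begin{theorem}\label{thm:main}
A maximum matching of an AT-free graph with $n$ vertices and $m$ edges can be computed deterministically in $O(n+m)$ time.
\end{theorem}
\begin{proof}
By Lemma~\ref{lem:plus} it suffices to solve $G^+$, which is at stage $0$.
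We describe one round on a graph $H$ at stage $s$, with $b$ and $t_j$ as above.

\textbf{Starting the sweep.}
Use Lemma~\ref{lem:dense} on the vertices of position at most $t_0+5$, with $Q$ the set of vertices of position at most $t_0$.
Let $D$ and $A$ be the outer and inner vertices of the forest, and let $M_D$ be its matching edges.
By~\eqref{eq:span} we have $N_H(D)\subseteq A\cup K_{t_0}$.
Let $H_0=H-K_{t_0}-D-A$.
The matching edges outside the forest form a $0$-witness, and we run the sweep on $H_0$.

\textbf{Finding a separating clique.}
We define an index $i$, a graph $H'\supseteq H$, and a clique $X$ of $H'$.

\emph{Case 1: the sweep does not fail.}
Let $i=b$ and $H'=H$.
If $i\le T-40$, then let $X$ be one of $K_{i-39},K_{i+33}$ that separates at $i$.
Otherwise this is the last round, and $X=\emptyset$.

\emph{Case 2: the sweep fails at $j$.}
Let $Z=K_{t_0}\cup K_{t_j}$, and let $M$ be any $Q_j$-optimal matching of $H_0[U_j]$.
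We claim that no augmenting path for $M\cup M_D$ in $H-Z$ starts at a vertex of $Q_j$.
As long as such a path stays in $U_j$, the optimality of $M$ implies that its odd vertices are matched and its even vertices lie in $Q_j$.
By~\eqref{eq:span}, it can therefore leave $U_j$ only to an odd vertex of $A$.
From there on it is a forward path in $D\cup A$, and it never reaches a free vertex.
This proves the claim.

Take $M$ from Lemma~\ref{lem:sweep}(a), and let $v\in Q_j$ be free, so that $r(v)>t_{j-1}$.
If $\ell(v)\ge r(v)-3$, then let $q=v$.
Otherwise, by~\eqref{eq:complete}, $v$ is adjacent to all of $W_t$ for some $t\in[r(v)-3,r(v)-1]$.
The set $W_t$ avoids $Z$, so by the claim $M\cup M_D$ covers it.
By~\eqref{eq:big} it contains a matching edge $qq'$.
This edge is in $M$, because $v$ has no neighbor in $D$.
Replace it by $vq'$; the matching stays $Q_j$-optimal.

In either case $q\in Q_j$ is free.
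With $i=r(q)$ we have $\ell(q)\ge i-3$ and $s+48\le i\le t_j<b$, and also $t_j<i+403$.
So $q$ has no old neighbor, and $X=N[q]$ separates at $i$ by Lemma~\ref{lem:dom}.
Let $H'$ arise by turning $X$ into a clique.
It is AT-free by Lemma~\ref{lem:closed}, and by Lemma~\ref{lem:complete} it suffices to solve $H'$.

\textbf{The left side.}
In the last round let $L=V(H')$.
Otherwise let $y=p_{c_{i+39}}$, and let $Y$ be the component of $H'-X$ that contains $y$.
Let $L$ be the set of vertices of position at most $i+39$ outside $N[Y]$.
Since $X$ separates at $i$, the set $Y$ has no vertex of position at most $i-40$, and neither has $X$.
So $L$ contains all these vertices.
By~\eqref{eq:span}, a neighbor of $L$ of position greater than $i+39$ lies in $S_{i+39}=N[y]$.
Hence $N(L)\subseteq N(Y)\subseteq X$.
Every path that goes beyond $V_{i+39}$ passes through $N[y]$, so we can find $L$ and $N(Y)$ without inspecting later bags.

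We need a maximum matching of $H'[L]$.
If $i<t_0+45$, then we use Lemma~\ref{lem:dense}.
Otherwise $D\cup A\subseteq L\setminus X$, and Lemma~\ref{lem:sweep}(b) applies to
\[
U=L\setminus(X\cup K_{t_0}\cup D\cup A).
\]
Adding $M_D$ gives a maximum matching of $H'[L]-X-K_{t_0}$.
Lemma~\ref{lem:insert} turns it into a maximum matching of $H'[L]$.
In the last round we are done.

\textbf{The next stage.}
Otherwise apply Lemma~\ref{lem:shrink} to $Y$ and $L$, and let $s'=i+39$.
The result is AT-free by Lemma~\ref{lem:closed}.
Declare as old the at most $2|X|$ vertices that replace $L$ and the remaining vertices of position at most $s'$.
The latter, like $X$, lie in $V_{i-39}\cup\dots\cup V_{i+39}$.
The other neighbors of the old vertices lie in $V_{s'}$.
In Case~2, any two vertices of $X$ of position greater than $s'$ lie in $K_i$, so no edge was added between them.
Hence the new graph is at stage $s'$.

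\textbf{Running time.}
A round takes $O(w(i+410))$ time.
The same bound holds for turning a maximum matching of the next stage into one of $H$, by Lemmas~\ref{lem:shrink} and~\ref{lem:complete}.
A round from stage $s$ to stage $s'$ is thus charged to the indices in $[s-80,s'+371]$.
As $s'>s$, every index is charged $O(1)$ times.
By Lemma~\ref{lem:squares}, the total time is $O(n+m)$.
\end{proof}

\section{Conclusion}

We have extended the linear-time solvability of \Match{} from cocomparability graphs to AT-free graphs.
The input does not have to be recognized first.
On an arbitrary graph we can stop the algorithm at its time bound and check its output by one augmenting-path search.
In linear time we then either obtain a maximum matching or learn that the graph has an asteroidal triple.

As observed in~\cite{MNN18}, putting back $k$ deleted vertices requires at most $k$ augmentations.
So their result on the distance to cocomparability graphs carries over to a smaller parameter.

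\begin{corollary}
Given a graph and a set of $k\ge1$ vertices whose removal makes it AT-free, a maximum matching can be computed in $O(k(n+m))$ time.
\end{corollary}

We leave open whether linear time is possible for every fixed asteroidal number.
Our proof does not give this, since it relies on the interval structure of Lemma~\ref{lem:order} and on having only two cliques in Lemma~\ref{lem:complete}.
It would also be desirable to have an algorithm for AT-free graphs that is as simple as the greedy algorithm for cocomparability graphs.

\end{document}
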